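\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ltw}{\mathrm{L}_\mu^{\pm}}
\newcommand{\MLFP}{\mathrm{MLFP}_0}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\vstep}{\vartriangleright}
\newcommand{\rstep}{\blacktriangleright}
\newcommand{\Case}[1]{\smallskip\noindent-- \emph{Case} #1:}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\site}{site}
\DeclareMathOperator{\home}{home}

\title{The Variable Hierarchy of the Two-Way $\mu$-Calculus\\
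and Parameter-Free Monadic Fixpoint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves that the variable hierarchy of the two-way modal
$\mu$-calculus is strict at every level. For each $m\geq1$, a one-way formula
with $m$ fixpoint variables over three edge labels is shown to have no
equivalent with fewer variables, even when converse and universal modalities
are allowed. On the full binary tree the situation is the opposite: converse
modalities implement a control variable, and two fixpoint variables suffice.

The lower bound survives the addition of unrestricted first-order
quantification. Hence the number of set variables also gives a strict
hierarchy in parameter-free monadic least fixpoint logic, in unary negation
fixpoint logic and in the fully enriched $\mu$-calculus. All lower bounds
concern equivalence over arbitrary structures.
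\end{abstract}

\section{Introduction}

The two-way $\mu$-calculus \cite{Vardi98} extends the modal $\mu$-calculus
\cite{Kozen83} by converse modalities, where $\dia{s^-}\varphi$ says that
$\varphi$ holds at some $s$-predecessor of the current state. It is the basic
fixpoint logic for reasoning about the past of a computation and about inverse
roles in description logics.

The variable hierarchy classifies fixpoint formulas by the number of variable
names that they use. Names may be rebound, so this number measures how many
recursions are entangled with one another. Two names already accommodate game
logic \cite{Pauly01} and reach arbitrarily high levels of the alternation
hierarchy \cite{Berwanger03}. Nevertheless Berwanger, Gr\"adel and Lenzi
\cite{BGL07} proved that the hierarchy of the one-way $\mu$-calculus is strict.
Belkhir and Santocanale \cite{BS07} point out that the same question arises for
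every $\mu$-calculus, and prove that the hierarchy of the games $\mu$-calculus
does not collapse. For the two-way $\mu$-calculus no answer appears to be known,
not even on whether the hierarchy is infinite.

There is a concrete reason to suspect a collapse. Two fixpoint variables suffice
as soon as a formula can read and write a finite control variable \cite{AP22}.
With converse modalities a formula can keep such a variable in its
\emph{position}: it writes a value by walking along a code word, and reads the
value by walking back. On the full binary tree this does collapse the hierarchy.

This paper shows that over arbitrary structures the hierarchy is strict all the
same. Simulating a directed $m\times m$ torus with one marked vertex takes
exactly $m$ fixpoint variables. Converse, the universal modality, counting and
first-order quantifiers do not save a single one.

The one-way proof exchanges subtrees of a tree model, which is harmless there
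because the truth of a formula at a node depends only on the subtree below it.
The proof here has to use models in which positions cannot serve as storage. It
places the torus in the middle of an infinite stack of decoy structures, and
gives each state spurious predecessors along every backward word. A winning
strategy for a formula with few variables is then turned into a structure that
simulates the torus nowhere, but in which the strategy can still be imitated.
That structure is already among the decoys. So the formula cannot notice whether
the torus is present.

There are three contributions. The first is the collapse of the two-way hierarchy
on the full binary tree (Theorem~\ref{thm:collapse}). The second and main one is
its strictness at every level over a fixed set of three labels
(Theorem~\ref{thm:main}). The proof does not use the one-way theorem and has it
as a special case. The third is the same exact bound for parameter-free monadic
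least fixpoint logic and the logics in between (Theorem~\ref{thm:mlfp} and
Corollary~\ref{cor:between}).

\section{Preliminaries}\label{sec:prelim}

The lower bound rests on standard facts about parity games, which are collected
here. A \emph{parity game} is a possibly infinite directed graph of
\emph{positions} and \emph{moves}. Each position $p$ belongs to Verifier or to
Refuter and has a priority $\pr(p)\in\{0,\dots,d\}$. A player who has to move but
cannot loses. Verifier wins an infinite play iff the least priority occurring
infinitely often is even. From each position exactly one player has a winning
strategy. The position is called \emph{true} if this is Verifier, and
\emph{false} otherwise. Tuples of ordinals are compared lexicographically.

\begin{lemma}[Signatures \cite{SE89,EJ91,Walukiewicz02}]\label{lem:sig}
There is a map $\sigma$ from the true positions to $(d+1)$-tuples of ordinals
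with the following property. Write $p\vstep q$ iff $p$ and $q$ are true and the
tuple of the first $\pr(p)+1$ components of $\sigma(p)$ is at least that of
$\sigma(q)$, and is strictly greater if $\pr(p)$ is odd. Then each true position
$p$ of Verifier has a move to some $q$ with $p\vstep q$, and each move from a
true position $p$ of Refuter leads to some $q$ with $p\vstep q$.
\end{lemma}

Exchanging the players gives a map $\tau$ and a relation $\rstep$ on the false
positions, with strict decrease at even priorities. It matters below that
$p\vstep q$ and $p\rstep q$ do not require a move from $p$ to $q$. The following
properties hold regardless.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $p\vstep q$, $q'$ is true and $\sigma(q')\leq\sigma(q)$, then
$p\vstep q'$. The same holds for $\rstep$, false positions and $\tau$.
\item\label{S2} The least priority occurring infinitely often is even in every
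infinite $\vstep$-chain, and odd in every infinite $\rstep$-chain.
\end{enumerate}
Property \ref{S1} is immediate. If the least recurring priority $j$ in \ref{S2}
had the wrong parity, then from some point on the tuple of the first $j+1$
components would never increase and would decrease infinitely often.

\section{Structures, Formulas and Games}\label{sec:syntax}

A \emph{structure} $M$ over a finite set $\Sigma$ of labels consists of a set of
states, an edge relation $\edge{s}$ for each $s\in\Sigma$, and a set of states for
each atomic proposition. The \emph{actions} are the labels $s$, their converses
$s^-$, and the universal action $\U$. Here $v\edge{s^-}w$ means $w\edge{s}v$, and
$v\edge{\U}w$ holds for all states $v,w$.

\subsection{Syntax of the Two-Way $\mu$-Calculus}

\begin{definition}
The formulas of the \emph{two-way $\mu$-calculus} $\Ltw$ are given by
\[
\varphi ::= \top\mid\bot\mid P\mid\lnot P\mid X\mid\varphi\lor\varphi\mid
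\varphi\land\varphi\mid\dia{\alpha}\varphi\mid[\alpha]\varphi\mid
\mu X.\varphi\mid\nu X.\varphi
\]
where $P$ is a proposition, $X$ a fixpoint variable and $\alpha$ an action. A
\emph{sentence} has no free variables. The set $\Ltw[k]$ consists of the
sentences in which at most $k$ distinct variables occur. A variable may be bound
any number of times.
\end{definition}

The universal action is included because it strengthens the lower bound. A
\emph{subformula} always means an occurrence, that is, a node of the syntax tree.
Write $\theta\sqsubseteq\eta$ if $\theta$ lies in the subtree of $\eta$, and
$\theta\sqsubset\eta$ if moreover $\theta\neq\eta$. Subformulas $\mu X.\varphi$
and $\nu X.\varphi$ are \emph{binders}.

\subsection{Semantics and Evaluation Games}

The usual semantics is used in its game form \cite{EJ91}. The \emph{evaluation
game} of a sentence $\psi$ on $M$ has the positions $(\theta,v)$, where
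$\theta\sqsubseteq\psi$ and $v$ is a state. There are two kinds of moves.
\begin{itemize}
\item \emph{Local moves} keep the state. They lead from a conjunction,
disjunction or binder to an immediate subformula, and from a variable to its
binder.
\item \emph{Modal moves} lead from $(\dia{\alpha}\theta,v)$ and
$([\alpha]\theta,v)$ to $(\theta,w)$ whenever $v\edge{\alpha}w$.
\end{itemize}
Verifier owns the positions with a disjunction, a diamond, $\bot$, or a literal
that fails at the state. Refuter owns all other positions. A binder at depth $j$
of the syntax tree has priority $2j$ if it is a $\nu$-binder and $2j+1$ if it is a
$\mu$-binder. All other subformulas have one common larger priority. Then
$M,v\vDash\psi$ iff $(\psi,v)$ is true. Note that the priority of a position
depends only on its subformula.

\section{Collapse on the Binary Tree}\label{sec:trees}

This section shows what a lower bound has to overcome. For a structure $M$ and
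$r\geq1$, let $M\times r$ have the states $(v,i)$ with $0\leq i<r$. The
propositions and actions of $M$ refer to $v$ and leave $i$ unchanged, and all
these actions count as atomic. For each $j<r$ there is an additional action
$\mathsf{set}_j$ leading from $(v,i)$ to $(v,j)$, and a proposition
$\mathsf{is}_j$ that holds at $(v,i)$ iff $i=j$.

\begin{theorem}[Control variable {\cite[Section~4]{AP22}}]\label{thm:control}
For every sentence $\psi$ there are $r\geq1$ and a sentence $\psi^\circ$ with two
fixpoint variables, in the vocabulary of $M\times r$, such that $M,v\vDash\psi$
iff $M\times r,(v,i)\vDash\psi^\circ$, for all $M$, $v$ and $i<r$.
\end{theorem}

This is the translation of Abou El Wafa and Platzer into game logic, for the case
where one object variable holds $v$ and the control variable holds $i$, followed
by the two-variable embedding of game logic \cite{Pauly01}.

A \emph{full binary tree} is a structure with states $\{0,1\}^*$, edges
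$v\edge{s}vs$ for $s\in\{0,1\}$, and arbitrary propositions.

\begin{theorem}[Collapse]\label{thm:collapse}
Over full binary trees, every sentence of $\Ltw$ is equivalent to a sentence of
$\Ltw[2]$.
\end{theorem}

\begin{proof}
Represent the pair $(v,i)$ by the node $v01^i$. Let $d_j$ be the action sequence
$(1^-)^j0^-$. It can be executed from $v01^i$ iff $j=i$, and then it leads to $v$.
So on representatives, an action $\alpha$ of the tree is realized by
$\bigcup_{i<r}d_i\,\alpha\,0\,1^i$, and $\mathsf{set}_j$ by
$\bigcup_{i<r}d_i\,0\,1^j$. A proposition $P$ is expressed by
$\bigvee_{i<r}\dia{d_i}P$, and $\mathsf{is}_j$ by $\dia{d_j}\top$. Modalities for
finite unions of action sequences are definable without fixpoints. Substituting
these definitions, and their duals, in $\psi^\circ$ gives a sentence
$\psi'\in\Ltw[2]$ that holds at $v01^i$ iff $\psi^\circ$ holds at $(v,i)$. Hence
$\psi$ is equivalent to $\dia{0}\psi'$.
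\end{proof}

\section{Strictness}\label{sec:strict}

From now on $\Sigma=\{a,b,c\}$ and $m\geq1$ is fixed. In all structures
constructed below, every proposition is false everywhere.

\subsection{Torus Formulas}

Let $G=(\mathbb{Z}/m\mathbb{Z})^2$, $e_a=(1,0)$ and $e_b=(0,1)$. The \emph{marked
torus} $K$ has the states $G$ and the edges
\[
g\edge{a}g+e_a,\qquad g\edge{b}g+e_b\qquad(g\in G),\qquad\qquad 0\edge{c}0 .
\]
A \emph{simulation} of $K$ in $M$ is a set $Q$ of pairs $(g,v)$ such that, for all
$(g,v)\in Q$ and all edges $g\edge{s}h$ of $K$, there is an edge $v\edge{s}w$ of
$M$ with $(h,w)\in Q$. A state $v$ \emph{simulates} $g$ if $(g,v)$ belongs to some
simulation. A structure is \emph{$K$-free} if none of its states simulates any
$g\in G$. Disjoint unions of $K$-free structures are $K$-free.

\begin{proposition}[Upper bound]\label{prop:upper}
There is a sentence $\varphi_m$ with $m$ variables, built only from $\land$,
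$\dia{a}$, $\dia{b}$, $\dia{c}$ and $\nu$, that holds exactly at the states which
simulate $0$.
\end{proposition}

\begin{proof}
Let $D=\{(i,j)\in G: i+j=0\}$ and take a variable $X_g$ for each $g\in D$. For
$g\in G$ and $A\subseteq D$ put
\[
\varphi(g,A)=
\begin{cases}
X_g & \text{if } g\in A,\\
\nu X_g.\bigwedge_{g\edge{s}h}\dia{s}\varphi(h,A\cup\{g\})
 & \text{if } g\in D\setminus A,\\
\bigwedge_{g\edge{s}h}\dia{s}\varphi(h,A) & \text{if } g\notin D.
\end{cases}
\]
Every path of $K$ meets $D$ within $m$ steps, and each such visit ends the
recursion or enlarges $A$. So $\varphi_m=\varphi(0,\emptyset)$ is well defined. In
its evaluation game Refuter traces a path of $K$ from $0$, Verifier has to answer
each edge by an edge with the same label, and she wins all infinite plays. She
therefore wins exactly from the states that simulate $0$.
\end{proof}

For $Z\subseteq G$ let $H(Z)$ be the union of all rows and columns of $G$ that are
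disjoint from $Z$. This is the usual haven of a grid, in the sense of
cops-and-robber games \cite{ST93,JRST01}.

\begin{lemma}[Haven]\label{lem:haven}
If $Z\subseteq Z'$ then $H(Z')\subseteq H(Z)$. If $|Z|<m$ then $H(Z)$ is nonempty,
and from any of its elements to any of its elements there is a nonempty path of
$a$-edges and $b$-edges inside $H(Z)$.
\end{lemma}

\begin{proof}
The first claim is clear. If $|Z|<m$, then some row and some column avoid $Z$. Rows
and columns are directed cycles, and every row meets every column.
\end{proof}

\subsection{Stacks}

Let $B$ be the disjoint union of all $K$-free structures whose states are natural
numbers. Thus every countable $K$-free structure is isomorphic to a summand of $B$.

\begin{definition}
The \emph{stack} $S$ has the states $(y,i)$ with $y\in B$ and $i\in\mathbb{N}$. The
\emph{level} of such a state is $\lev(y,i)=i$. The \emph{inner edges} are
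$(y,i)\edge{s}(y',i)$ for $y\edge{s}y'$ in $B$. In addition there is an edge
$x\edge{s}x'$ for every $s\in\Sigma$ whenever $\lev(x)>\lev(x')$.
\end{definition}

\begin{lemma}\label{lem:stackfree}
The stack $S$ is $K$-free.
\end{lemma}

\begin{proof}
Given a nonempty simulation of $K$ in $S$, consider the least level that it uses.
Edges never increase the level, so the pairs on this level form a nonempty
simulation of $K$ in a copy of $B$. But $B$ is $K$-free.
\end{proof}

Next the torus is equipped with spurious predecessors. The structure $L$ has the
states $u\cdot g$ with $u\in\Sigma^*$ and $g\in G$. States with empty $u$ are
\emph{live}. They are identified with the states of $K$ and have the edges of $K$.
All other states are \emph{dead}. A dead state has the form $s\cdot v$ with
$s\in\Sigma$ and $v\in L$, and its only outgoing edge in $L$ is
$s\cdot v\edge{s}v$.

For the rest of this section fix a sentence $\psi\in\Ltw[m-1]$. Let $\tau$ and
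$\rstep$ be Refuter's signature and relation in the evaluation game of $\psi$ on
$S$. For each subformula $\theta$ that is false at some state of $S$, choose such a
state $z_\theta$ for which $\tau(\theta,z_\theta)$ is least. Choose
$n\in\mathbb{N}$ greater than the levels of these finitely many states.

\begin{definition}
The structure $R$ is obtained from $S$ by adding $L$ on level $n$. The edges of $L$
count as inner edges. As before, $v\edge{s}v'$ holds for every $s\in\Sigma$ whenever
$\lev(v)>\lev(v')$, and there are no further edges.
\end{definition}

The goal is to show that $\psi$ cannot become true at a state of $S$ by passing
from $S$ to $R$.

\subsection{Certificates and Transfer}

Let $\sigma$ and $\vstep$ be Verifier's signature and relation in the evaluation
game of $\psi$ on $R$. For each true position $p$ of Verifier fix one move to some
$q$ with $p\vstep q$. These moves, and all moves from true positions of Refuter,
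are called \emph{admissible}. An \emph{$L$-position} is a true position
$(\theta,v)$ of this game with $v\in L$. For $L$-positions write $q'\preceq q$ if
they have the same subformula and $\sigma(q')\leq\sigma(q)$.

A certificate is a structure in which Verifier's play inside $L$ can be imitated,
up to replacing positions by $\preceq$-smaller ones.

\begin{definition}\label{def:cert}
A \emph{certificate} is a structure $C$ together with a relation \emph{carries}
between its states and $L$-positions, such that:
\begin{enumerate}[label=(C\arabic*),start=0]
\item\label{C0} Every $L$-position is carried by some state.
\item\label{C1} If $y$ carries $p$ and there is an admissible local move from $p$ to
$q$, then $y$ carries some $q'\preceq q$.
\item\label{C2} If $y$ carries $(\dia{s}\theta,v)$ with $s\in\Sigma$, and the
admissible move leads to an $L$-position $q$, then some $s$-successor of $y$ carries
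some $q'\preceq q$.
\item\label{C3} If $y$ carries $([s^-]\theta,v)$ with $s\in\Sigma$, then every
$s$-predecessor of $y$ carries some $q'\preceq(\theta,s\cdot v)$.
\end{enumerate}
\end{definition}

In \ref{C3} the position $(\theta,s\cdot v)$ is true, since Refuter can move to it.
No conditions are imposed for the other modalities, because the edges between levels
take care of them.

\begin{proposition}[Transfer]\label{prop:transfer}
Suppose that there is a countable $K$-free certificate. Then $R,x\vDash\psi$ implies
$S,x\vDash\psi$, for every state $x$ of $S$.
\end{proposition}

\begin{proof}
Identify the certificate $C$ with a summand of $B$. A \emph{link} is a triple
$(\theta,v,x)$ such that $(\theta,v)$ is true in the game on $R$, $(\theta,x)$ is
false in the game on $S$, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $v=x$;
\item $v=(y,i)$ and $x=(y,j)$ with $n\leq i<j$;
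\item $v\in L$ and $x=(y,j)$, where $j\geq n$ and $y\in C$ carries $(\theta,v)$.
\end{enumerate}
Every link has $\lev(v)\leq\lev(x)$, and links of type (ii) and (iii) have
$\lev(v)\geq n$. It suffices to show that for every link $(\theta,v,x)$ there is a
link $(\theta',v',x')$ with
\begin{equation}\label{eq:step}
(\theta,v)\vstep(\theta',v')\qquad\text{and}\qquad(\theta,x)\rstep(\theta',x').
\tag{$\ast$}
\end{equation}
Indeed, a counterexample $x$ to the proposition gives the link $(\psi,x,x)$.
Iterating \eqref{eq:step} then gives an infinite $\vstep$-chain and an infinite
$\rstep$-chain with the same priorities, contrary to \ref{S2}.

The subformula $\theta$ of a link is not $\top$, $\bot$ or a literal, since each of
these has the same truth value at all states of $R$ and $S$. The other cases follow.

\Case{$\theta$ has local moves} If $\theta$ is a disjunction, let $\theta'$ be given
by the admissible move in the game on $R$. Otherwise let it be given by a
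$\rstep$-move of Refuter in the game on $S$. Then \eqref{eq:step} holds with $v'=v$
and $x'=x$, which settles types (i) and (ii). For type (iii) replace $(\theta',v)$ by
the position that \ref{C1} provides. This preserves \eqref{eq:step} by \ref{S1}.

\Case{$\theta=\dia{\alpha}\theta'$} Let the admissible move lead to $(\theta',w)$.
Every $\alpha$-successor $x'$ of $x$ satisfies $(\theta,x)\rstep(\theta',x')$, so it
remains to find one that yields a link. Let $j'$ be a level with $j'=\lev(w)$ or
$j'>\lev(w)\geq n$. A \emph{shadow on level $j'$} is a state $(y',j')$ such that
either $w=(y',\lev(w))$, or $w\in L$ and $y'\in C$ carries $(\theta',w)$. Shadows
exist by \ref{C0}. If a shadow $x'$ is an $\alpha$-successor of $x$, then
$(\theta',w,x')$ is the required link. There are four possibilities.
\begin{itemize}
\item $\alpha=\U$, or $\alpha\in\Sigma$ and $\lev(w)<\lev(v)$. Take a shadow on level
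$\lev(w)$. It is an $\alpha$-successor of $x$ since $\lev(v)\leq\lev(x)$.
\item $\alpha\neq\U$, $v\notin L$, and the move follows an inner edge, forwards or
backwards. Follow the corresponding inner edge from $x$. It leads to the shadow on
level $\lev(x)$.
\item $\alpha\in\Sigma$ and $v,w\in L$. Follow the inner edge from $x$ that \ref{C2}
provides, and use \ref{S1}. The result is a link of type (iii).
\item $\alpha=s^-$, and either $\lev(w)>\lev(v)$ or $v,w\in L$. If
$\lev(w)>\lev(x)$, take a shadow on level $\lev(w)$. Otherwise the link is not of type
(i), so $\lev(w)\geq\lev(v)\geq n$, and there is a shadow on level $\lev(x)+1$. Either
shadow lies above $x$ and hence is an $s$-predecessor of $x$.
\end{itemize}

\Case{$\theta=[\alpha]\theta'$} Let a $\rstep$-move of Refuter lead to
$(\theta',x')$. Now every $\alpha$-successor $v'$ of $v$ satisfies
$(\theta,v)\vstep(\theta',v')$.
\begin{itemize}
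\item $\alpha=\U$. Take the link $(\theta',x',x')$.
\item $\alpha\in\Sigma$. If $\lev(v)<n$, then $v=x$ and $(\theta',x',x')$ will do.
Otherwise $z_{\theta'}$, which exists because $(\theta',x')$ is false, lies below both
$v$ and $x$. By its minimality and \ref{S1}, the link
$(\theta',z_{\theta'},z_{\theta'})$ satisfies \eqref{eq:step}.
\item $\alpha=s^-$ and $\lev(x')>\lev(x)$. Then $x'$ is an $s$-predecessor of $v$ as
well. Take $(\theta',x',x')$.
\item $\alpha=s^-$, $x=(y,j)$ and $x'=(y',j)$ with $y'\edge{s}y$ in $B$. For types (i)
and (ii) take $v'=(y',\lev(v))$. For type (iii), $y'$ belongs to $C$ because $C$ is a
summand. By \ref{C3} it carries some $(\theta',v')\preceq(\theta',s\cdot v)$. Since
$s\cdot v$ is an $s$-predecessor of $v$, \eqref{eq:step} follows by \ref{S1}.\qedhere
\end{itemize}
\end{proof}

\subsection{Constructing a Certificate}

Simply unravelling Verifier's strategy gives a certificate, but it may simulate $K$.
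To prevent this, each subformula is assigned one point of the torus as its home. When
the subformula is met at another point, the play continues from its home instead.

Define the \emph{site} of some states of $L$ by
\[
\site(g)=g,\qquad \site(s\cdot h)=h-e_s\qquad(g,h\in G,\ s\in\{a,b\}).
\]
All other states have no site. Thus $s\cdot h$ has the same site as the live
$s$-predecessor of $h$. The site of an $L$-position is the site of its state. For each
subformula $\theta$ consider the $L$-positions $(\theta,v)$ that have a site. If there
are any, choose one with least signature, call it $p_\theta$, and let $\home(\theta)$
be its site. Otherwise put $\home(\theta)=0$. For $g\in G$ the \emph{reset} of an
$L$-position is
\[
\rho_g(\theta,v)=
\begin{cases}
p_\theta & \text{if } \site(v)=g\neq\home(\theta),\\
(\theta,v) & \text{otherwise.}
\end{cases}
\]
Then $\rho_g(p)\preceq p$ for all $p$, and
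\begin{equation}\label{eq:reset}
\text{if $\rho_g(\theta,v)$ has site $g$, then }
\rho_g(\theta,v)=(\theta,v)\text{ and }\home(\theta)=g.
\tag{$\dagger$}
\end{equation}

The certificate $C$ is a forest whose edges lead from parents to children. Each node
$x$ has a \emph{seed} $(f(x),\beta(x))$, which is an $L$-position. The state $\beta(x)$
is the \emph{base} of $x$. There is one root for each $L$-position, with that position
as its seed. Every other node is determined by its parent, the label of the edge from
its parent, and its seed. An $s$-child $y$ of $x$ is \emph{regular} if $\beta(x)$ and
$\beta(y)$ are live and $\beta(x)\edge{s}\beta(y)$ is an edge of $K$.

A jump to another point of the torus only becomes visible at the marked vertex, which
may be $2m-2$ steps away. Resets are therefore suspended for a while after each jump.
Roots and irregular children have \emph{timer} $t(y)=2m$, and a regular child $y$ of
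$x$ has timer $t(y)=\max(t(x)-1,0)$. A node is \emph{active} if its timer is $0$. In
particular active nodes have live bases. Let $\rho_x$ be $\rho_{\beta(x)}$ if $x$ is
active, and the identity otherwise.

Starting from the roots, the nodes and the relation \emph{carries} are generated
inductively by four rules.
\begin{enumerate}[label=(R\arabic*),start=0]
\item\label{R0} Each node $x$ carries $\rho_x(f(x),\beta(x))$.
\item\label{R1} If $x$ carries $p$ and there is an admissible local move from $p$ to
$q$, then $x$ carries $\rho_x(q)$.
\item\label{R2} If $x$ carries $(\dia{s}\theta,v)$ with $s\in\Sigma$, and the
admissible move leads to an $L$-position $q$, then $x$ has an $s$-child with seed $q$.
\item\label{R3} If an $s$-child of $x$ carries $([s^-]\theta,v)$, then $x$ carries
$\rho_x(\theta,s\cdot v)$.
\end{enumerate}
Every node and every carried position appears at a finite stage of this process.
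``Earlier'' refers to these stages.

\begin{lemma}\label{lem:iscert}
The forest $C$ is a countable certificate.
\end{lemma}

\begin{proof}
There are countably many $L$-positions, hence countably many nodes. Roots are inactive
and so carry their seeds, which gives \ref{C0}. Conditions \ref{C1}--\ref{C3} follow
from the rules, since $\rho_x(q)\preceq q$ and the only predecessor of a node is its
parent.
\end{proof}

It remains to prove that $C$ is $K$-free. The first step is to describe the nodes at
which no resets take place.

\begin{lemma}[Inactive nodes]\label{lem:inactive}
Let $x$ be a node of $C$.
\begin{enumerate}[label=(\alph*)]
\item If $x$ is inactive and carries $(\theta,v)$, then either $v=\beta(x)$, or
$v=s\cdot w$ and some $s$-child of $x$ earlier carries a position with state $w$. In
particular $v=\beta(x)$ if $v$ is live.
\item If $\beta(x)$ is dead, then $x$ simulates no $g\in G$.
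\item If $\beta(x)$ is live and $t(x)\geq2$, then every child of $x$ with a live base is
regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows by induction on the stages. The map $\rho_x$ is the identity,
\ref{R0} gives the first alternative, \ref{R3} gives the second, and \ref{R1} keeps the
state.

(b) Let $\beta(x)=s\cdot v$, so $x$ is inactive. Suppose that $x$ has an $s'$-child for
some $s'\neq s$, and take an earliest one. It is created by \ref{R2} from a position
whose state has an outgoing $s'$-edge in $L$. This state is not $\beta(x)$. By (a) it has
the form $s'\cdot w$, and $x$ has an earlier $s'$-child, a contradiction. So all edges
leaving $x$ have the same label, whereas every $g\in G$ has an $a$-edge and a $b$-edge.

(c) Use induction on the stage at which the child appears. Let $y$ be an $s$-child with
live base, created from a position with state $v$, so that $v\edge{s}\beta(y)$ in $L$. If
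$v=\beta(x)$, then $y$ is regular. Otherwise (a) shows that $v=s\cdot\beta(y)$ and that
some earlier $s$-child $y'$ carries a position with the live state $\beta(y)$. As
$t(y')\geq1$, part (a) gives $\beta(y')=\beta(y)$. By induction $y'$ is regular, and
hence so is $y$.
\end{proof}

Call a node \emph{good} if its base is live and the node simulates its own base.

\begin{lemma}[Good nodes]\label{lem:good}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $t(x)=2m$ and $x$ simulates $h$, then $\beta(x)=h$.
\item Every good node has a good regular $a$-child and a good regular $b$-child.
\item If $C$ is not $K$-free, then there is an active good node.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ simulates $h$. Choose a word $u\in\{a,b\}^*$ of length at most $2m-2$
that leads from $h$ to $0$ in $K$. Then $h$ is the only state of $K$ from which $uc$ can
be read. The simulation gives a path from $x$ labelled $uc$, each of whose nodes
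simulates some state of $K$. Call it a \emph{test path}. If all its steps lead to regular
children, then the bases along it form a path of $K$ labelled $uc$, and so $\beta(x)=h$.

(a) All nodes of a test path have live bases by Lemma~\ref{lem:inactive}(b). The path has
at most $2m-1$ steps, so each step starts at a node with timer at least $2$. By
Lemma~\ref{lem:inactive}(c) all steps lead to regular children. Hence $\beta(x)=h$.

(b) Let $x$ be good and $s\in\{a,b\}$. Some $s$-child $y$ simulates $\beta(x)+e_s$. If $y$
were irregular, then $t(y)=2m$, and (a) would give $\beta(y)=\beta(x)+e_s$, making $y$
regular after all. So $y$ is regular, and therefore good.

(c) Let $x$ simulate $h$ and take a test path. Either all its steps lead to regular
children and $x$ is good, or it passes through an irregular child, which is good by (a).
From a good node, $2m$ applications of (b) lead to an active good node.
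\end{proof}

\subsection{Counting Variables}

For a subformula $\eta$ of $\psi$ let $Z(\eta)\subseteq G$ be the set of homes of the
binders of those variable occurrences that are free in $\eta$. There is at most one such
binder for each variable name. The next lemma says that regular descent cannot leave
$\eta$ as long as it avoids $Z(\eta)$, in spite of backward moves.

\begin{lemma}[Confinement]\label{lem:confine}
Let $x$ be an active node with base $g$ and $f(x)\sqsubseteq\eta$. Let $s\in\{a,b\}$ and
$h=g+e_s$, and suppose that $g,h\notin Z(\eta)$. Then $f(y)\sqsubset\eta$ for every regular
$s$-child $y$ of $x$.
\end{lemma}

\begin{proof}
The regular $s$-children of $x$ are the $s$-children with base $h$, and they are active.
Call the following facts \emph{critical}:
\begin{itemize}
\item $x$ carries $(\theta,g)$ or $(\theta,s\cdot h)$;
\item a regular $s$-child of $x$ carries $(\theta,h)$.
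\end{itemize}
In a critical fact the carrying node is active, and the site of the position is the base of
that node. By \eqref{eq:reset}, the reset in the rule that produced the fact changed nothing,
and $\home(\theta)\in\{g,h\}$. Prove by simultaneous induction on the stages that
$\theta\sqsubseteq\eta$ in every critical fact, and that $f(y)\sqsubset\eta$ for every regular
$s$-child $y$. Distinguish the rule applied.

\Case{\ref{R0}} Then $\theta$ is $f(x)$, or $f(y)$ for a regular $s$-child $y$. Use the
assumption or the induction hypothesis.

\Case{\ref{R1}} The premise has the same node and state, so it is critical and its subformula
lies in $\eta$. A local move can leave $\eta$ only by going from a variable occurrence that is
free in $\eta$ to its binder $\theta$. Then $\home(\theta)\in Z(\eta)$, which contradicts
$\home(\theta)\in\{g,h\}$.

\Case{\ref{R2}} The rule creates a regular $s$-child $y$ from a position
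$(\dia{s}f(y),v)$ carried by $x$, where $v\edge{s}h$ in $L$. The only $s$-predecessors of $h$ in
$L$ are $g$ and $s\cdot h$. So the premise is critical, and
$f(y)\sqsubset\dia{s}f(y)\sqsubseteq\eta$.

\Case{\ref{R3}} The state of the position is dead. So the fact is that $x$ carries
$(\theta,s\cdot h)$, and the premise is that an $s$-child $y$ carries $([s^-]\theta,h)$. If $y$
were irregular it would be inactive, and Lemma~\ref{lem:inactive}(a) would give $\beta(y)=h$,
making it regular. So $y$ is regular, the premise is critical, and
$\theta\sqsubset[s^-]\theta\sqsubseteq\eta$.
\end{proof}

The following proposition is the only place where the number of variables of $\psi$ is used.

\begin{proposition}[No simulation]\label{prop:free}
The certificate $C$ is $K$-free.
\end{proposition}

\begin{proof}
Suppose not. Call a subformula $\eta$ \emph{occupied} if there is an active good node $x$ with
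$f(x)\sqsubseteq\eta$ and $\beta(x)\in H(Z(\eta))$. Since $Z(\psi)=\emptyset$ and
$H(\emptyset)=G$, Lemma~\ref{lem:good}(c) shows that $\psi$ is occupied. Let $\eta$ be a
$\sqsubseteq$-minimal occupied subformula, with witness $x$. Put
\[
Z^+=\begin{cases}
Z(\eta)\cup\{\home(\eta)\} & \text{if $\eta$ is a binder,}\\
Z(\eta) & \text{otherwise.}
\end{cases}
\]
The variable bound by a binder is not free in that binder, and $\psi$ has fewer than $m$
variables. Hence $|Z^+|<m$. Moreover $Z(\eta')\subseteq Z^+$ for each immediate subformula
$\eta'$ of $\eta$.

By Lemma~\ref{lem:haven} there is a nonempty path of $a$-edges and $b$-edges inside
$H(Z(\eta))$ from $\beta(x)$ to an element of $H(Z^+)$. By Lemma~\ref{lem:good}(b) this path can
be followed in $C$ from $x$ through good regular children, all of which are active. Let $y$ be the
last node reached. The path avoids $Z(\eta)$, so Lemma~\ref{lem:confine} applies at every step and
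gives $f(y)\sqsubset\eta$. Thus $f(y)\sqsubseteq\eta'$ for an immediate subformula $\eta'$ of
$\eta$. Also $\beta(y)\in H(Z^+)\subseteq H(Z(\eta'))$. So $\eta'$ is occupied, contrary to the
minimality of $\eta$.
\end{proof}

\begin{theorem}[Strictness]\label{thm:main}
For every $m\geq1$, the one-way sentence $\varphi_m$ with $m$ variables is not equivalent to any
sentence of $\Ltw[m-1]$. Hence the variable hierarchy of the two-way $\mu$-calculus over three labels
is strict at every level, with or without the universal modality.
\end{theorem}

\begin{proof}
Given $\psi\in\Ltw[m-1]$, construct $S$, $n$ and $R$ as above, and let $x$ be a state of $S$ on level
$n+1$. In $R$ the state $x$ has edges with all labels to all live states. So
$\{(0,x)\}\cup\{(g,g):g\in G\}$ is a simulation and $R,x\vDash\varphi_m$. By
Lemma~\ref{lem:stackfree}, $S,x\nvDash\varphi_m$. On the other hand, Lemma~\ref{lem:iscert} and
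Proposition~\ref{prop:free} provide a countable $K$-free certificate. By
Proposition~\ref{prop:transfer}, $R,x\vDash\psi$ implies $S,x\vDash\psi$. So $\psi$ and $\varphi_m$
are not equivalent.
\end{proof}

\section{Extended Quantification: Monadic Fixpoint Logic}\label{sec:mlfp}

This section lifts the lower bound from modalities to arbitrary first-order quantifiers.

\subsection{Syntax and Unravellings}

\emph{Parameter-free monadic least fixpoint logic} $\MLFP$ extends first-order logic with equality
over the relations $\edge{a},\edge{b},\edge{c}$ by atoms $X(y)$ for set variables $X$, and by formulas
\[
[\mathbf{lfp}_{X,z}\,\eta](y)\qquad\text{and}\qquad[\mathbf{gfp}_{X,z}\,\eta](y).
\]
Here $\eta$ is positive in $X$ and has no free individual variable other than $z$. It may have other
free set variables. The two formulas say that $y$ belongs to the least, respectively greatest, fixpoint
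of $X\mapsto\{z:\eta\}$. Let $\MLFP[k]$ consist of the formulas $\chi(x)$ without free set variables in
which at most $k$ distinct set variables occur. The number of individual variables is not restricted.

The \emph{unravelling} $M^\omega$ of a structure $M$ has as states all sequences
\[
(v_0,i_0)(\alpha_1,v_1,i_1)\cdots(\alpha_l,v_l,i_l),
\]
where $l\geq0$, $i_j\in\mathbb{N}$, each $\alpha_j$ is a label or the converse of a label, and
$v_{j-1}\edge{\alpha_j}v_j$ in $M$. Its edges are $x\edge{\alpha}x(\alpha,v,i)$, and $\pi(x)$ is the last
state of $M$ in the sequence $x$. Undirected, $M^\omega$ is a forest without loops or parallel edges. The
map $\pi$ preserves edges. Each $\alpha$-successor of $\pi(x)$ is the image of infinitely many
$\alpha$-successors of $x$, and each state of $M$ has preimages in infinitely many components. In
particular $x$ simulates $g$ iff $\pi(x)$ does.

\subsection{Embedding Monadic Fixpoint Logic Into the Two-Way $\mu$-Calculus}

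On unravellings, first-order quantifiers reduce to modalities. The next lemma is a positive version of the
familiar argument behind modal characterization theorems \cite{Otto04}. Its proof is in
Appendix~\ref{app:proof}.

\begin{lemma}[Quantifier elimination]\label{lem:fo}
Let $\chi(x)$ be a first-order formula in which the set variables $X_1,\dots,X_r$ occur only positively.
There is a fixpoint-free formula $\chi'$ of $\Ltw$ with variables among $X_1,\dots,X_r$ such that, for all
$M$, all tuples $\bar A$ of sets of states of $M$ and all $x\in M^\omega$,
\[
M^\omega,\pi^{-1}\bar A\vDash\chi(x)\qquad\text{iff}\qquad M,\bar A,\pi(x)\vDash\chi'.
\]
\end{lemma}

\begin{proposition}[Embedding]\label{prop:embed}
For every $\chi(x)\in\MLFP[k]$ there is $\chi^*\in\Ltw[k]$ such that $M^\omega\vDash\chi(x)$ iff
$M,\pi(x)\vDash\chi^*$, for all $M$ and all $x\in M^\omega$.
\end{proposition}

\begin{proof}
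Push negations inwards, using the duality of $\mathbf{lfp}$ and $\mathbf{gfp}$. This introduces no new set
variables and leaves all set variables and fixpoint formulas in positive positions. Now use induction on the
nesting depth of fixpoints, for formulas with at most one free individual variable. Free set variables are
allowed in the induction, and are interpreted by $\pi^{-1}\bar A$ in $M^\omega$ and by $\bar A$ in $M$.

Consider an expression $[\mathbf{lfp}_{X,z}\,\eta]$. By the induction hypothesis, the operator that $\eta$
defines on $M^\omega$ maps $\pi^{-1}A$ to $\pi^{-1}F(A)$, where $F$ is the operator that $\eta^*$ defines on
$M$. Since $\pi^{-1}$ commutes with unions and intersections, the transfinite approximants correspond. So the
expression defines the preimage of the set defined by $\mu X.\eta^*$. The same argument applies to
$\mathbf{gfp}$ and $\nu$.

A general formula $\chi(x)$ is a first-order formula in which its free set variables and its outermost
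fixpoint expressions occur as positive unary predicates. This uses the absence of parameters. Apply
Lemma~\ref{lem:fo} and substitute the translations of those expressions. No variable is captured, because
$\chi'$ has no binders, and only variable names of $\chi$ remain.
\end{proof}

\begin{theorem}[Strictness with quantifiers]\label{thm:mlfp}
For every $m\geq1$, the property expressed by $\varphi_m$ is definable in $\MLFP[m]$ but not in
$\MLFP[m-1]$.
\end{theorem}

\begin{proof}
The standard translation of $\varphi_m$ belongs to $\MLFP[m]$. Suppose that $\chi(x)\in\MLFP[m-1]$ defines
the same property. Then $\chi^*$ holds at $\pi(x)$ in $M$ iff $x$ simulates $0$ in $M^\omega$, that is, iff
$\pi(x)$ simulates $0$ in $M$. As $\pi$ is surjective, $\chi^*\in\Ltw[m-1]$ is equivalent to $\varphi_m$.
This contradicts Theorem~\ref{thm:main}.
\end{proof}

The \emph{fully enriched $\mu$-calculus} \cite{BLMV08} has converse modalities, graded modalities and
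nominals. \emph{Unary negation fixpoint logic} \cite{tCS13} has parameter-free monadic fixpoints and restricts
negation to formulas with at most one free individual variable.

\begin{corollary}\label{cor:between}
The fixpoint variable hierarchies of the fully enriched $\mu$-calculus and of unary negation fixpoint logic
are strict at every level.
\end{corollary}

\begin{proof}
Both logics express $\varphi_m$ with $m$ fixpoint variables. Over $\Sigma$, unary negation fixpoint logic is
a fragment of $\MLFP$. Suppose that a sentence of the fully enriched $\mu$-calculus is equivalent to
$\varphi_m$. Its propositions can be interpreted as empty and its nominals at an additional isolated state,
so it remains equivalent to $\varphi_m$ when all of these are replaced by $\bot$. Graded and converse
modalities are first-order definable without changing polarities. The sentence therefore translates into
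$\MLFP$ with the same set variables, and Theorem~\ref{thm:mlfp} applies.
\end{proof}

\section{Related Work}

The closest result is the strictness of the one-way variable hierarchy, proved for existential formulas in
\cite{BGL02} and in general in \cite{BGL07}. Two ideas used here come from that work: simulation of a finite
strongly connected structure serves as the hard property, and subformulas are tied to single states of that
structure. There the second step relies on an existential preservation theorem, and the count relies on
entanglement \cite{BG05}, for which directed tori are standard examples. Stacks, certificates and signature
resets take the place of the preservation theorem here. The count uses havens \cite{ST93,JRST01}. Belkhir
and Santocanale \cite{BS07} treat the games $\mu$-calculus over complete lattices.

Automata for the two-way $\mu$-calculus are due to Vardi \cite{Vardi98}. Later work covers the complexity of
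its extensions \cite{BLMV08} and interpolation \cite{KV25}. Theorem~\ref{thm:collapse} depends on the control
variable translation of \cite{AP22}. Coding finite information by nearby positions is an old device, used for
instance to reduce the number of set quantifiers on words \cite{Thomas82}.

For fixpoint extensions of first-order logic, hierarchies are known by arity \cite{Grohe96} and by nesting
depth \cite{Kubierschky00}, both on finite structures. Neither bounds the number of variable names from below,
since a single monadic variable can be rebound at any depth.

\section{Conclusion}

The variable hierarchy of the two-way $\mu$-calculus is strict at every level, although it collapses on the
full binary tree. The same torus properties separate all levels of parameter-free monadic least fixpoint
logic.

Three questions are not settled here. The proof needs a stack without a top level, so it says nothing about
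equivalence over finite structures. It also does not cover monadic fixpoints with individual parameters, or
guarded fixpoint logic, whose variables may hold sets of edges.

\appendix

\section{Proof of Quantifier Elimination}\label{app:proof}

\begin{proof}[Proof of Lemma~\ref{lem:fo}]
Let $\Phi_l$ be the set of fixpoint-free, proposition-free formulas of $\Ltw$ of modal depth at most $l$ in
the variables $X_1,\dots,X_r$. It is finite up to equivalence. For states $v$ of $(M,\bar A)$ and $v'$ of
$(N,\bar A')$, write $v\leq_l v'$ if every formula of $\Phi_l$ that holds at $v$ also holds at $v'$.

Suppose that $v\leq_{l+1}v'$ and let $\alpha$ be an action, possibly $\U$. Then:
\begin{itemize}
\item For each $\alpha$-successor $w$ of $v$ there is an $\alpha$-successor $w'$ of $v'$ with $w\leq_l w'$.
To see this, transfer $\dia{\alpha}\delta$ from $v$ to $v'$, where $\delta$ is the conjunction of the
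formulas of $\Phi_l$ that hold at $w$.
\item For each $\alpha$-successor $w'$ of $v'$ there is an $\alpha$-successor $w$ of $v$ with $w\leq_l w'$.
To see this, let $\delta$ be the disjunction of the formulas of $\Phi_l$ that fail at $w'$. Then
$[\alpha]\delta$ fails at $v'$, and hence at $v$.
\end{itemize}

Let $q$ be the quantifier rank of $\chi$ and put $l=2^q-1$. The main claim is that if $x\in M^\omega$
satisfies $\chi$, $x'\in N^\omega$ and $\pi(x)\leq_l\pi(x')$, then $x'$ satisfies $\chi$. Play the $q$-round
Ehrenfeucht--Fra\"iss\'e game on $M^\omega$ and $N^\omega$ starting from $x,x'$. With $j$ rounds left,
Duplicator maintains finite subtrees $T_1,\dots,T_t$ of $M^\omega$ and $T_1',\dots,T_t'$ of $N^\omega$, and a
map $\iota$, such that:
\begin{enumerate}
\item $\iota$ restricts to isomorphisms $T_i\to T_i'$ of labelled directed graphs and contains all pairs
played so far;
\item on either side, distinct subtrees have undirected distance greater than $2^j$;
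\item $\pi(y)\leq_{2^j-1}\pi(\iota(y))$ for every $y$ in the domain of $\iota$.
\end{enumerate}
Initially $T_1=\{x\}$ and $T_1'=\{x'\}$. Let $j\geq1$ and suppose that Spoiler plays $y\in M^\omega$. A move
in $N^\omega$ is handled in the same way, using the second property above in place of the first.

If $y$ has distance at most $2^{j-1}$ from some $T_i$, add the connecting path to $T_i$. Copy it edge by edge,
starting from $T_i'$, by the first property above. Each step can use a state not chosen before, since every
successor has infinitely many lifts. As both structures are forests, the extended map is again an isomorphism
of subtrees. The distances in (2) and the index in (3) drop by at most $2^{j-1}$, so the invariant holds for
$j-1$.

Otherwise $\{y\}$ becomes a new subtree. The first property for $\U$ gives a state $w'$ of $N$ with
$\pi(y)\leq_{2^{j-1}-1}w'$. Duplicator answers with a preimage of $w'$ in a component of $N^\omega$ that has
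not been used.

After $q$ rounds, $\iota$ preserves equality and edges in both directions, and it preserves membership in the
sets $X_i$ from $M^\omega$ to $N^\omega$. Since the $X_i$ occur only positively in $\chi$, the usual induction
on formulas in negation normal form shows that $x'$ satisfies $\chi$. This proves the claim.

Finally, for every $(M,\bar A,x)$ with $M^\omega,\pi^{-1}\bar A\vDash\chi(x)$, form the conjunction of the
formulas of $\Phi_l$ that hold at $\pi(x)$. Let $\chi'$ be the disjunction of these conjunctions, of which
there are finitely many up to equivalence. If $x$ satisfies $\chi$, then $\pi(x)$ satisfies $\chi'$ by
construction. The converse is the claim.
\end{proof}

\end{document}
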